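\documentclass[11pt,twoside]{article}

\usepackage[a4paper,margin=3.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
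\newtheorem{maintheorem}{Theorem}

\title{\textsc{the descent problem for higher invariants of involutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An involution of the first kind on a central simple algebra determines a quadratic form over the function field of a generalized Severi-Brauer variety, and the cohomological invariants $e_n$ of this form are invariants of the involution.
It is decided, for every $n$ and every Schur index, whether these classes are always defined over the base field, provided that the characteristic is not $2$.
For $n \geq 4$ this happens only in index at most $2$, and for $n = 3$ the individual involutions whose invariant descends are characterized by their type, index and co-index.
\end{abstract}

\section{Introduction}

\emph{Algebras with involution} are the twisted forms of quadratic and alternating spaces, and their automorphism groups are classical algebraic groups.
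A large part of their theory consists in finding out which invariants of quadratic forms survive the twist.

The invariants studied here are those of the Milnor conjecture.
Let $F$ be a field of characteristic different from $2$, and let $I^nF$ be the $n$-th power of the fundamental ideal of its Witt ring.
By \cite{voevodsky,ovv}, there are isomorphisms
\begin{equation*}
    e_n: I^nF/I^{n+1}F \longrightarrow H^n(F,\Z/2),
\end{equation*}
of which $e_1$, $e_2$ and $e_3$ are the discriminant, the Clifford invariant and the Arason invariant.

An involution $\sigma$ of the first kind on a central simple $F$-algebra $A$ is either orthogonal or symplectic.
Over the generic field extension $M/F$ that splits $A$, in the first case, or reduces its index to at most $2$, in the second, $\sigma$ corresponds to a quadratic form $q_\sigma$, unique up to a scalar factor.
One says that \emph{$\sigma$ lies in $I^n$} if $q_\sigma \in I^nM$, and then puts $e_n(\sigma) = e_n(q_\sigma)$.
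By the hyperbolicity theorems of Karpenko and Tignol \cite{karpenko10}, these classes detect whether $\sigma$ is hyperbolic; see \cite{hl} for a recent treatment of such invariants in unramified cohomology.

The drawback is that $e_n(\sigma)$ lives over $M$ rather than over $F$.
It is said to \emph{descend} if it lies in the image of the restriction map
\begin{equation*}
    H^n(F, \Q_2/\Z_2(n-1)) \longrightarrow H^n(M, \Q_2/\Z_2(n-1)).
\end{equation*}
The question whether it does goes back to Bayer-Fluckiger, Parimala and Qu\'eguiner-Mathieu \cite{bpq}, and is surveyed in \cite{tignol}.

For $n \leq 2$ the answer is positive, by the classical invariants of \cite{kmrt}.
It is positive for all $n$ if $\ind A \leq 2$: this is immediate for symplectic involutions, and is a theorem of Berhuy \cite{berhuy} for orthogonal ones.
For $n=3$, descent is known for orthogonal involutions if the \emph{co-index} $\deg A/\ind A$ is even \cite{garibaldi,qt} or $16$ divides $\deg A$ \cite{garibaldi,br}, and for symplectic involutions if $8$ divides $\deg A$ \cite{gpt}.

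In the other direction, \cite{bpq} contains an orthogonal involution of degree $8$ whose invariant $e_3$ does not descend.
The symplectic case of degree $4$ is reflected in the non-constant unramified class of an Albert quadric \cite{krs}, and the computations of invariants in \cite{br,gpt} give obstructions for generic algebras of other degrees.
Such examples can be multiplied by generic Pfister forms to produce particular counterexamples for larger $n$.
This does not decide which individual involutions have a descending Arason invariant, nor over which division algebras of index greater than $2$ the invariants $e_n$ with $n \geq 4$ exist.
Both questions are answered in the present paper.

The proofs test descent over a field of cohomological dimension $2$ over which the index of $A$ does not drop.
Such fields are due to Merkurjev \cite{merkurjev}, and their use as an obstruction to descent goes back to the example in \cite{bpq}.
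Here this test is carried out in every index, shown to be exact for $n=3$, and combined with a transfer construction for $n \geq 4$.
Unitary involutions and fields of characteristic $2$ are not considered.

The results are collected in two main theorems.
In their statements, $D$ is a central division $F$-algebra of exponent $2$ and degree $2^m \geq 4$, a type of involution of the first kind is fixed, $\sigma$ is an involution of this type on $A = M_r(D)$, and
\begin{equation*}
    \nu =
    \begin{cases}
        \max(m,3) & \text{for the orthogonal type,} \\
        m+1 & \text{for the symplectic type.}
    \end{cases}
\end{equation*}

\begin{maintheorem} \label{main:odd}
Suppose that $r$ is odd.
\begin{enumerate}[label=(\roman*)]
    \item The involution $\sigma$ does not lie in $I^{\nu+1}$.
    \item If $\sigma$ lies in $I^{\nu}$, then $e_\nu(\sigma)$ does not descend.
\end{enumerate}
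For every $D$, involutions as in (ii) exist over some extension of $F$ over which $D$ remains a division algebra.
\end{maintheorem}

\begin{maintheorem} \label{main:descent}
Descent of $e_n$ for $n \geq 3$ is governed by the following rules.
\begin{enumerate}[label=(\roman*)]
    \item Let $\sigma$ lie in $I^3$.
    Then $e_3(\sigma)$ fails to descend if and only if $r$ is odd and either $\sigma$ is orthogonal with $\ind A \in \{4,8\}$, or $\sigma$ is symplectic with $\ind A = 4$.
    \item Let $n \geq 4$.
    There is a finitely generated purely transcendental extension $F'/F$ such that, for every sufficiently large even $r$, the algebra $M_r(D_{F'})$ has an involution of the given type which lies in $I^n$ and whose invariant $e_n$ does not descend to $F'$.
\end{enumerate}
\end{maintheorem}

Thus Berhuy's theorem extends to no division algebra of larger index, and for $n \geq 4$ no divisibility condition on the degree or the co-index restores descent.
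Together with the known cases, this gives the complete list in corollary \ref{cor:list}.

The argument occupies four sections.
Section \ref{sec:forms} sets up the passage from involutions and hermitian forms to quadratic forms.
In section \ref{sec:cdtwo}, the test field is constructed and the hermitian forms in $I^3$ over it are determined; the orthogonal case of index $4$ requires a separate construction.
Section \ref{sec:rigidity} supplies two tools from Galois cohomology, one that proves descent and one that propagates its failure.
Main theorems \ref{main:odd} and \ref{main:descent} are then obtained in section \ref{sec:main} as theorems \ref{thm:odd} and \ref{thm:descent}.

\section{The descent problem for higher invariants of involutions}

\subsection{Quadratic forms attached to involutions}
\label{sec:forms}

The purpose of this section is to define $q_\sigma$ in a way that is compatible with sums and transfers, and to record what is known about it.

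All fields have characteristic different from $2$, all forms are non-degenerate, and the terminology for involutions is that of \cite{kmrt}.
The notation is as follows:
\begin{enumerate}[label=(\roman*)]
    \item $\epsilon = 1$ if the type under consideration is orthogonal, and $\epsilon = 2$ if it is symplectic;
    \item $\SB_k(B)$ is the variety of right ideals of reduced dimension $k$ in a central simple algebra $B$;
    \item $\gamma_Q$ is the canonical involution of a quaternion algebra $Q$; and
    \item $\HH^n(K) = H^n(K,\Q_2/\Z_2(n-1))$ for a field $K$ and $n \geq 1$.
\end{enumerate}
By \cite{voevodsky}, the natural map identifies $H^n(K,\Z/2)$ with the $2$-torsion subgroup of $\HH^n(K)$.
The variety $\SB_k(B)$ has a rational point if and only if $\ind B$ divides $k$, and in that case it is rational \cite{blanchet}.

\begin{definition} \label{def:qsigma}
Let $\sigma$ be an involution of the first kind on a central simple $F$-algebra $A$.
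Choose an algebra $B$, Brauer equivalent to $A$ and of degree divisible by $\epsilon$, and put $Y = \SB_\epsilon(B)$ and $M = F(Y)$.
\begin{enumerate}[label=(\roman*)]
    \item If $\sigma$ is orthogonal, then $A_M$ is split, and $q_\sigma$ is a quadratic form to which $\sigma_M$ is adjoint.
    \item If $\sigma$ is symplectic, then $A_M$ is Brauer equivalent to a quaternion algebra $Q$, and $q_\sigma$ is a quadratic form to which the orthogonal involution $\sigma_M \otimes \gamma_Q$ on the split algebra $A_M \otimes Q$ is adjoint.
\end{enumerate}
The involution \emph{lies in $I^n$} if $q_\sigma \in I^nM$.
In that case $e_n(\sigma) = e_n(q_\sigma)$, and this class \emph{descends} if it belongs to the image of $\HH^n(F) \to \HH^n(M)$.
\end{definition}

The form $q_\sigma$ has dimension $\epsilon \deg A$ and is unique up to a scalar factor, which does not affect $e_n$.

\begin{remark} \label{rem:choice}
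Neither notion depends on the choice of $B$.
Indeed, if $Y'$ comes from a second choice, then $F(Y \times Y')$ is purely transcendental over both $F(Y)$ and $F(Y')$, and the two quadratic forms become similar over it.
Purely transcendental extensions induce injections on all the groups $I^j/I^{j+1}$ and $\HH^j$.
\end{remark}

Involutions cannot be added, so it is convenient to replace them by hermitian forms.
Fix an involution $\tau$ of the given type on $B$, and let $K/F$ be a field extension.
A hermitian form $h$ over $(B_K,\tau)$, defined on a finitely generated right $B_K$-module $V$, has an adjoint involution $\ad_h$ on $\End_{B_K}(V)$, of the same type as $\tau$.
Every involution of this type on an algebra Brauer equivalent to $B_K$ arises in this way \cite[(4.2)]{kmrt}.
If $B_K$ is a division algebra, then the co-index of $\End_{B_K}(V)$ is the \emph{rank} $\dim_{B_K} V$ of $h$.

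Let $(P,b)$ be the symmetric bilinear space over $M$ underlying $q_\tau$.
It is a left $B_M$-module, and $b(xp,p') = b(p,\tau(x)p')$ for $x \in B_M$.
After extending all scalars to $K(Y)$, the formula
\begin{equation} \label{eq:qh}
    (v \otimes p,\, v' \otimes p') \longmapsto b\bigl(p,\, h(v,v')p'\bigr)
\end{equation}
defines a symmetric bilinear form on $V \otimes_B P$.
The associated quadratic form over $K(Y)$ is denoted by $q_h$.

\begin{proposition} \label{prop:qh}
The assignment $h \mapsto q_h$ has the following properties.
\begin{enumerate}[label=(\roman*)]
    \item The form $q_h$ is similar to $q_{\ad_h}$.
    \item It preserves orthogonal sums and hyperbolic forms, and it commutes with field extensions and with tensor products by quadratic forms over $K$.
    \item If $F \subset L \subset K$ and $K/L$ is finite and separable, then
    \begin{equation*}
        q_{\Tr_{K/L}(h)} \cong \Tr_{K(Y)/L(Y)}(q_h),
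    \end{equation*}
    where $\Tr$ denotes the transfer of forms along the trace map.
\end{enumerate}
\end{proposition}

\begin{proof}
The endomorphism algebra of $V \otimes_B P$ is $\End_B(V)$ in the orthogonal case and $\End_B(V) \otimes Q$ in the symplectic case, with scalars extended to $K(Y)$.
By (\ref{eq:qh}), the involution adjoint to $q_h$ restricts to $\ad_h$ on the first factor and to $\gamma_Q$ on the second.
This proves (i), and (ii) is immediate from the same formula.

For (iii), note that $K(Y) = K \otimes_L L(Y)$, because $Y$ is geometrically integral.
Both forms therefore have the same underlying vector space.
As $(P,b)$ is defined over $F(Y)$, applying the trace to the right-hand side of (\ref{eq:qh}) amounts to applying it to $h(v,v')$.
\end{proof}

\begin{lemma} \label{lem:unramified}
If $\sigma$ lies in $I^n$, then $e_n(\sigma)$ has trivial residue at every point of codimension $1$ of $Y$.
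\end{lemma}

\begin{proof}
Let $R$ be the local ring of such a point.
The endomorphism algebra of the tautological ideal on $Y$ is an Azumaya algebra of degree $\epsilon$ in the Brauer class of $A$.
Hence the construction of definition \ref{def:qsigma} can be carried out over $R$, and $q_\sigma$ is similar to a form that is unimodular over $R$.
The second residue of this form vanishes, and the maps $e_n$ commute with residues.
\end{proof}

An algebra with involution is \emph{totally decomposable} if it is a tensor product of quaternion algebras with involution.
The next statement collects three published theorems.

\begin{theorem} \label{thm:known}
Let $\sigma$ be an orthogonal involution on $A$.
\begin{enumerate}[label=(\roman*)]
    \item \textup{(Karpenko \cite{karpenko09})} The Witt index of $q_\sigma$ is divisible by $\ind A$.
    \item \textup{(Becher \cite{becher})} If $A$ is split and $(A,\sigma)$ is totally decomposable, then $\sigma$ is adjoint to a Pfister form.
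    \item \textup{(Arason-Pfister, Hoffmann \cite{hoffmann})} Over any field, an anisotropic quadratic form in $I^4$ of dimension less than $24$ has dimension $0$ or $16$.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{cor:pfister}
Let $(A,\sigma)$ be a totally decomposable division algebra of degree $2^m$ with involution of the first kind.
Then $q_\sigma$ is similar to an anisotropic Pfister form of dimension $\epsilon 2^m$.
\end{corollary}

\begin{proof}
By theorem \ref{thm:known}(ii), $q_\sigma$ is similar to a Pfister form.
If $\sigma$ is orthogonal, then the Witt index of $q_\sigma$ is at most $2^{m-1}$ and divisible by $2^m$, so it is zero.

The symplectic case is reduced to this one by tensoring with a generic quaternion algebra, as in Tignol's appendix to \cite{karpenko10}.
Let $H$ be the quaternion algebra $(x,y)$ over the rational function field $F(x,y)$.
Then $A' = A \otimes H$ is a division algebra with the orthogonal involution $\sigma' = \sigma \otimes \gamma_H$.
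Hence $q_{\sigma'}$ is anisotropic over the function field $M'$ of $\SB_1(A')$.
Over $M'$, the algebra $A$ is Brauer equivalent to $H$.
It follows that $M'(Y)/M'$ is purely transcendental, and that $Q$ and $H$ are isomorphic over $M'(Y)$.
Over this field, $q_\sigma$ is therefore similar to the anisotropic form $q_{\sigma'}$.
\end{proof}

\subsection{Constructing hermitian forms in cohomological dimension two}
\label{sec:cdtwo}

From now on, $D$ is a central division $F$-algebra of exponent $2$ and degree $2^m \geq 4$, $\tau$ is an involution of the given type on $D$, $Y = \SB_\epsilon(D)$, and $\nu$ is as in the introduction.
In this section, a field $E$ is constructed over which exactly one non-zero Witt class of hermitian forms lies in $I^3$, and the position of this class in the filtration by the powers of $I$ is computed.

\begin{lemma} \label{lem:testfield}
There is a separable field extension $E/F$ such that
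\begin{enumerate}[label=(\roman*)]
    \item $D_E$ is a division algebra and a tensor product of $m$ quaternion algebras; and
    \item $E$ has cohomological dimension at most $2$.
\end{enumerate}
In particular, $I^3E = 0$ and $\HH^n(E) = 0$ for all $n \geq 3$.
\end{lemma}

\begin{proof}
Over the rational function field $F(x_1,y_1,\ldots,x_m,y_m)$, both $D$ and
\begin{equation*}
    G = (x_1,y_1) \otimes \cdots \otimes (x_m,y_m)
\end{equation*}
are division algebras of degree $2^m$.
Let $E_0$ be the function field of $\SB_1(D \otimes G)$.
By the index reduction formula of \cite{svdb}, the index of $D_{E_0}$ is the greatest common divisor of the indices of the algebras $D \otimes (D \otimes G)^{\otimes i}$.
Each of these is Brauer equivalent to $D$ or to $G$.
Thus $D_{E_0}$ is a division algebra, and it is isomorphic to $G_{E_0}$.

The remainder is the construction of \cite{merkurjev}.
Let $E_{2i+1}$ be the fixed field of a Sylow $2$-subgroup of the absolute Galois group of $E_{2i}$, let $E_{2i+2}$ be the free compositum of the function fields of all $3$-fold Pfister forms over $E_{2i+1}$, and let $E$ be the union of these fields.
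Extensions of odd degree do not lower the index of $D$.
By the index reduction theorem of \cite{merkurjev}, the function field of a quadratic form $\pi$ lowers the index of a division algebra only if that algebra contains a homomorphic image of the even Clifford algebra of $\pi$.
For a $3$-fold Pfister form, this Clifford algebra is a product of two split algebras of degree $8$, so the index is again preserved.
Hence $D_E$ is a division algebra.

By construction, the absolute Galois group of $E$ is a pro-$2$ group and $I^3E = 0$.
Consequently $H^3(E,\Z/2) = 0$, which proves (ii).
\end{proof}

Such a field $E$ is fixed for the rest of this section, and all hermitian forms are taken over $(D_E,\tau)$.
The classification theorem of \cite{bp,lt} states that, over a field of cohomological dimension at most $2$, any two symplectic involutions on a central simple algebra are conjugate, and two orthogonal involutions are conjugate as soon as their Clifford algebras are isomorphic.

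\begin{lemma} \label{lem:even}
A hermitian form $h$ of even rank with $q_h \in I^3E(Y)$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $(A,\sigma)$ be the algebra with involution adjoint to $h$.
Since the co-index is even, $A$ carries a hyperbolic involution $\sigma'$ of the same type, and it suffices to show that $\sigma$ is conjugate to $\sigma'$.
In the symplectic case, this is the classification theorem.

Suppose that $\sigma$ is orthogonal.
Its discriminant is trivial over $E(Y)$, and therefore over $E$, which is algebraically closed in $E(Y)$.
The Clifford algebra of $\sigma$ is thus a product $C_+ \times C_-$ of central simple $E$-algebras of equal degree.
Both factors are split by $E(Y)$, so by Amitsur's theorem their Brauer classes lie in $\{0,[A]\}$.
As $4$ divides $\deg A$, the fundamental relations \cite[\S 9.C]{kmrt} give $[C_+] + [C_-] = [A]$.
Hence one class is $0$ and the other is $[A]$.
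The same reasoning applies to $\sigma'$.
The two Clifford algebras are therefore isomorphic, and the classification theorem applies.
\end{proof}

It remains to find one form of odd rank for which the answer can be computed.
A form of rank one suffices unless $\tau$ is orthogonal and $m = 2$, and this easier case comes first.

\begin{proposition} \label{prop:rankone}
Assume that $\tau$ is symplectic or that $m \geq 3$.
Then there is a hermitian form $h_0$ of rank $1$ such that $q_{h_0}$ lies in $I^\nu E(Y)$ but not in $I^{\nu+1}E(Y)$.
\end{proposition}

\begin{proof}
Every quaternion algebra carries involutions of both types, so $D_E$ has a totally decomposable involution of the given type.
Let $h_0$ be a form of rank $1$ to which it is adjoint.
The assumption gives $\epsilon 2^m = 2^\nu$.
By corollary \ref{cor:pfister}, $q_{h_0}$ is similar to an anisotropic $\nu$-fold Pfister form, and such a form does not lie in $I^{\nu+1}$ by the Arason-Pfister Hauptsatz.
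\end{proof}

In the remaining case, a totally decomposable involution has a non-trivial Clifford invariant.
This invariant has to be cancelled by a form of even rank, and that rank has to be small enough for theorem \ref{thm:known}(iii) to apply.

\begin{proposition} \label{prop:rankfive}
Assume that $\tau$ is orthogonal and that $m=2$, so that $\nu = 3$.
Then there is a hermitian form $h_0$ of rank $5$ such that $q_{h_0}$ lies in $I^3E(Y)$ but not in $I^4E(Y)$.
\end{proposition}

\begin{proof}
Write $D_E = Q_1 \otimes Q_2$ with $Q_1 = (a,b)$.
Let $h_1$ be a form of rank $1$ with adjoint involution $\gamma_{Q_1} \otimes \gamma_{Q_2}$.
Over $E(Y)$, the algebras $Q_1$ and $Q_2$ are isomorphic, so $q_{h_1}$ is similar to the norm form of $Q_1$ by \cite[(11.1)]{kmrt}.
Thus
\begin{equation*}
    q_{h_1} \in I^2E(Y) \qquad \text{and} \qquad e_2(q_{h_1}) = (a) \cup (b).
\end{equation*}

The discriminants of the orthogonal involutions on a biquaternion division algebra are exactly the square classes of its non-zero reduced norms \cite{klst,pss}.
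These are also the square classes of the similarity factors of an Albert form $\varphi$ of the algebra \cite[(16.6)]{kmrt}.
Since $\langle 1,-a \rangle \otimes \varphi$ lies in $I^3E = 0$, the element $a$ is such a similarity factor.
Hence there is a form $h_2$ of rank $1$ whose adjoint involution has discriminant $a$, that is, $e_1(q_{h_2}) = (a)$.
Put
\begin{equation*}
    h_0 = h_1 \perp \bigl(\langle 1,-b \rangle \otimes h_2\bigr).
\end{equation*}
Then $q_{h_0} \in I^2E(Y)$ and $e_2(q_{h_0}) = (a) \cup (b) + (b) \cup (a) = 0$, so that $q_{h_0} \in I^3E(Y)$.

The form $q_{h_0}$ has dimension $20$, and its Witt index is divisible by $4$ by theorem \ref{thm:known}(i).
Its anisotropic part therefore has dimension $20$, $12$ or $4$.
By theorem \ref{thm:known}(iii), none of these dimensions occurs in $I^4$.
\end{proof}

The three preceding results combine into the description that was announced.

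\begin{theorem} \label{thm:cdtwo}
Let $h$ be a hermitian form over $(D_E,\tau)$ with $q_h \in I^3E(Y)$.
\begin{enumerate}[label=(\roman*)]
    \item If the rank of $h$ is even, then $q_h$ is hyperbolic.
    \item If the rank of $h$ is odd, then $q_h \in I^\nu E(Y)$ and $e_\nu(q_h) \neq 0$.
\end{enumerate}
Forms as in (ii) exist.
\end{theorem}

\begin{proof}
Statement (i) follows from lemma \ref{lem:even}.
Let $h_0$ be the form of proposition \ref{prop:rankone} or \ref{prop:rankfive}.
It has odd rank, and $q_{h_0} \in I^3E(Y)$ because $\nu \geq 3$.
If $h$ has odd rank, then $h \perp -h_0$ is hyperbolic by lemma \ref{lem:even}.
Hence $q_h$ and $q_{h_0}$ have the same Witt class, which proves (ii).
\end{proof}

\subsection{Rigidity and residues for unramified classes}
\label{sec:rigidity}

A class of degree at least $3$ that descends must vanish over $E(Y)$.
The first aim of this section is the converse for unramified classes of degree $3$.
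It rests on the following result of Kahn \cite[theorem 1.1]{kahn} about the \'etale hypercohomology of Lichtenbaum's weight two complex $\Gamma(2)$.

\begin{theorem}[Kahn] \label{thm:kahn}
Let $Z$ be a smooth integral variety over $F$.
The group $H^i(Z,\Gamma(2))$ vanishes for $i \leq 0$, and for $i = 1,2,3$ it is $K_3(F(Z))_{\mathrm{ind}}$, $H^0(Z,\mathcal{K}_2)$ and $H^1(Z,\mathcal{K}_2)$, respectively.
Moreover, there is a natural exact sequence
\begin{equation} \label{eq:kahn}
    0 \longrightarrow \CH^2(Z) \longrightarrow H^4(Z,\Gamma(2)) \longrightarrow H^0(Z,\mathcal{H}^3(\Q/\Z(2))) \longrightarrow 0.
\end{equation}
\end{theorem}

The $2$-primary part of the last group consists of the classes in $\HH^3(F(Z))$ whose residues at all points of codimension $1$ vanish.
Such classes are called \emph{unramified}.
The next lemma is a standard consequence of the theorem, compare \cite{kahn}.
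Write $F_s$ for a separable closure of $F$ and $Y_s = Y_{F_s}$.

\begin{lemma} \label{lem:constant}
One has $H^4(Y_s,\Gamma(2)) = \CH^2(Y_s)$, and the sequence
\begin{equation*}
    H^3(F,\Q/\Z(2)) \longrightarrow H^4(Y,\Gamma(2)) \longrightarrow \CH^2(Y_s)
\end{equation*}
is exact.
\end{lemma}

\begin{proof}
The variety $Y_s$ is a Grassmannian.
Its unramified cohomology in degree $3$ is that of $F_s$, which vanishes, and this gives the first assertion.
Let $C$ be the cone of $R\Gamma(F_s,\Gamma(2)) \to R\Gamma(Y_s,\Gamma(2))$, viewed as a complex of Galois modules.
Since $Y_s$ is rational and cellular, theorem \ref{thm:kahn} yields $H^i(C) = 0$ for $i \leq 2$,
\begin{equation*}
    H^3(C) = \Pic(Y_s) \otimes F_s^\times = F_s^\times \qquad \text{and} \qquad H^4(C) = \CH^2(Y_s).
\end{equation*}
By Hilbert's theorem 90 and the hypercohomology spectral sequence, $H^4(F,C)$ injects into $\CH^2(Y_s)$.
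The lemma now follows from the exact sequence of the cone, because $H^4(F,\Gamma(2)) = H^3(F,\Q/\Z(2))$.
\end{proof}

\begin{proposition}[rigidity] \label{prop:rigidity}
Let $E/F$ be a separable extension such that $D_E$ is a division algebra.
If an unramified class $\alpha \in \HH^3(F(Y))$ vanishes over $E(Y)$, then it lies in the image of $\HH^3(F)$.
\end{proposition}

\begin{proof}
By \cite{panin}, $K_0(Y)$ is a direct sum of groups $K_0(D^{\otimes i})$, compatibly with field extensions.
No tensor power of $D$ changes its index over $E$, so $K_0(Y) \to K_0(Y_E)$ is an isomorphism.
The second Chern class $c_2: K_0(Y_E) \to \CH^2(Y_E)$ is surjective: it is additive on classes supported in codimension at least $2$, and it sends the structure sheaf of a subvariety $W$ of codimension $2$ to $-[W]$.
It follows that $\CH^2(Y) \to \CH^2(Y_E)$ is surjective.

Using (\ref{eq:kahn}), lift $\alpha$ to a class $\xi \in H^4(Y,\Gamma(2))$.
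By assumption, $\xi_E$ lies in the subgroup $\CH^2(Y_E)$.
After subtracting an element of $\CH^2(Y)$ from $\xi$, one may therefore assume that $\xi_E = 0$.
The Chow groups of a Grassmannian do not depend on the base field, so the image of $\xi$ in $\CH^2(Y_s)$ vanishes as well.
By lemma \ref{lem:constant}, $\xi$ comes from $H^3(F,\Q/\Z(2))$.
Hence so does $\alpha$, and taking $2$-primary parts finishes the proof.
\end{proof}

The second tool trades a finite extension of the base field for one variable and one cohomological degree.
It allows an obstruction found after a reduction of the index to be carried back to a field over which $D$ is a division algebra.

\begin{proposition}[transfer] \label{prop:transfer}
Let $L/F$ be a field extension and let $K = L(\theta)$ be finite and separable over $L$.
Let $g$ be a hermitian form over $(D_K,\tau)$ such that $q_g \in I^nK(Y)$ and $e_n(q_g)$ does not descend to $K$.
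Let $t$ be an indeterminate and put
\begin{equation*}
    h = \Tr_{K(t)/L(t)}\bigl(\langle 1, \theta - t \rangle \otimes g\bigr).
\end{equation*}
Then $q_h \in I^{n+1}L(t)(Y)$, and $e_{n+1}(q_h)$ does not descend to $L(t)$.
If $D_L$ is a division algebra, then $h$ has even rank.
\end{proposition}

\begin{proof}
Put $\alpha = e_n(q_g)$.
The transfer of quadratic forms preserves $I^{n+1}$ and corresponds under $e_{n+1}$ to the corestriction, see \cite{arason,ekm}.
By proposition \ref{prop:qh}, $q_h$ therefore lies in $I^{n+1}$, and
\begin{equation*}
    e_{n+1}(q_h) = \cores_{K(Y)(t)/L(Y)(t)}\bigl((t-\theta) \cup \alpha\bigr).
\end{equation*}

Let $f \in L[t]$ be the minimal polynomial of $\theta$.
It remains irreducible over $L(Y)$, and it defines a discrete valuation $v$ of $L(Y)(t)$ with residue field $K(Y)$.
The residue at $v$ of a corestriction is the sum of the corestrictions of the residues at the valuations above $v$.
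These valuations correspond to the irreducible factors of $f$ over $K(Y)$.
The class $(t-\theta) \cup \alpha$ has residue $\alpha$ at the factor $t - \theta$, whose residue field is also $K(Y)$, and it has residue $0$ at the other factors.
Hence
\begin{equation*}
    \partial_v\bigl(e_{n+1}(q_h)\bigr) = \alpha.
\end{equation*}

Suppose that $e_{n+1}(q_h)$ is the restriction of a class $\beta \in \HH^{n+1}(L(t))$.
The valuation $v$ has ramification index $1$ over the $f$-adic valuation of $L(t)$.
Thus $\alpha$ is the restriction of $\partial_f(\beta) \in \HH^n(K)$, contrary to the hypothesis.

Finally, the module underlying $h$ is a direct sum of two copies of one and the same $D_{L(t)}$-module, which proves the assertion about the rank.
\end{proof}

\subsection{Higher invariants of involutions}
\label{sec:main}

Everything is now in place for the two main theorems.
The plan is to read off theorem \ref{main:odd} over the field $E$, to deduce the case $n = 3$ by rigidity, and to obtain the cases $n \geq 4$ from index $4$ by transfer.
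Recall that $\sigma$ is an involution of the given type on $A = M_r(D)$.
Write $\sigma = \ad_h$, where $h$ is a hermitian form of rank $r$ over $(D,\tau)$.

\begin{theorem}[Theorem \ref{main:odd}] \label{thm:odd}
Suppose that $r$ is odd.
\begin{enumerate}[label=(\roman*)]
    \item The involution $\sigma$ does not lie in $I^{\nu+1}$.
    \item If $\sigma$ lies in $I^{\nu}$, then $e_\nu(\sigma)$ does not descend.
\end{enumerate}
For every $D$, involutions as in (ii) exist over some extension of $F$ over which $D$ remains a division algebra.
\end{theorem}

\begin{proof}
For both statements, it may be assumed that $\sigma$ lies in $I^\nu$, and hence in $I^3$.
Let $E$ be the field of lemma \ref{lem:testfield}.
Since $D_E$ is a division algebra, $h_E$ still has the odd rank $r$.
By theorem \ref{thm:cdtwo}(ii), the restriction of $e_\nu(\sigma)$ to $E(Y)$ is non-zero.
In particular $e_\nu(\sigma) \neq 0$, which is (i).
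If $e_\nu(\sigma)$ came from $\HH^\nu(F)$, then its restriction to $E(Y)$ would come from $\HH^\nu(E) = 0$.
This proves (ii).
The final assertion is part of theorem \ref{thm:cdtwo}.
\end{proof}

\begin{theorem}[Theorem \ref{main:descent}] \label{thm:descent}
Descent of $e_n$ for $n \geq 3$ is governed by the following rules.
\begin{enumerate}[label=(\roman*)]
    \item Let $\sigma$ lie in $I^3$.
    Then $e_3(\sigma)$ fails to descend if and only if $r$ is odd and either $\sigma$ is orthogonal with $\ind A \in \{4,8\}$, or $\sigma$ is symplectic with $\ind A = 4$.
    \item Let $n \geq 4$.
    There is a finitely generated purely transcendental extension $F'/F$ such that, for every sufficiently large even $r$, the algebra $M_r(D_{F'})$ has an involution of the given type which lies in $I^n$ and whose invariant $e_n$ does not descend to $F'$.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition in (i) says that $r$ is odd and $\nu = 3$.
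If it holds, then $e_3(\sigma)$ does not descend by theorem \ref{thm:odd}(ii).
Otherwise, let $E$ be the field of lemma \ref{lem:testfield}.
By theorem \ref{thm:cdtwo}, the form $q_h$ becomes hyperbolic over $E(Y)$ if $r$ is even, and it lies in $I^\nu E(Y) \subset I^4E(Y)$ if $r$ is odd.
In both cases $e_3(\sigma)$ vanishes over $E(Y)$.
It is unramified by lemma \ref{lem:unramified}, so it descends by proposition \ref{prop:rigidity}.

The proof of (ii) starts with a reduction of the index.
Over the separable extension $F_1 = F(\SB_4(D))$, the index of $D$ is exactly $4$ by \cite{blanchet}.
Let $\Delta$ be the division algebra Brauer equivalent to $D_{F_1}$, and let $E/F_1$ be the field that lemma \ref{lem:testfield} provides for $\Delta$.
By theorem \ref{thm:cdtwo}, there are an odd integer $s$ and an involution of the given type on $M_s(\Delta_E)$ that lies in $I^3$.
This involution is adjoint to a hermitian form $g$ over $(D_E,\tau)$, and $q_g \in I^3E(Y)$ by remark \ref{rem:choice}.

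The module underlying $g$ is defined over $F_1$.
The form $g$, and an expression of $q_g$ as an element of $I^3$, involve only finitely many elements of $E$.
Hence there is a field $K$ with $F_1 \subset K \subset E$, finitely generated over $F$, such that $g$ is defined over $K$ and $q_g \in I^3K(Y)$.
The algebra carrying $\ad_g$ is $M_s(\Delta_K)$, which has index $4$ and odd co-index.
By (i), applied over $K$, the class $e_3(q_g)$ does not descend to $K$.

The extension $K/F$ is separable and finitely generated.
Thus $K = L(\theta)$ is finite and separable over a finitely generated purely transcendental extension $L$ of $F$, and $D_L$ is a division algebra.
Proposition \ref{prop:transfer} turns $g$ into a form $h_4$ of even rank over $D_{L(t_4)}$ such that $q_{h_4}$ lies in $I^4$ and $e_4(q_{h_4})$ does not descend.
A further $n-4$ applications of the same proposition, now with the trivial extension and $\theta = 0$, give a form $h_n$ of even rank over $D_{F'}$, where
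\begin{equation*}
    F' = L(t_4,\ldots,t_n),
\end{equation*}
such that $q_{h_n}$ lies in $I^n$ and $e_n(q_{h_n})$ does not descend.
Adding hyperbolic planes to $h_n$ produces every larger even rank without changing the Witt class of $q_{h_n}$.
The adjoint involutions have the required properties.
\end{proof}

The descent problem for involutions of the first kind can now be answered in all indices.

\begin{corollary} \label{cor:list}
Let $B$ be a central division $F$-algebra of exponent at most $2$, let $n \geq 1$, and fix a type of involution of the first kind.
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
    \item For every extension $K/F$ over which $B$ remains a division algebra, and every involution of the given type in $I^n$ on a matrix algebra over $B_K$, the invariant $e_n$ descends to $K$.
    \item Either $n \leq 2$; or $\deg B \leq 2$; or $n = 3$ and $\deg B$ is at least $16$ for the orthogonal type, respectively at least $8$ for the symplectic type.
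\end{enumerate}
\end{corollary}

\begin{proof}
For an orthogonal involution, $e_1$ and $e_2$ are the restrictions of the discriminant and of the Brauer class of a component of the Clifford algebra.
For a symplectic involution on an algebra $A$, the form $q_\sigma$ is the product of the norm form of $Q$ and a form of dimension $\frac{1}{2}\deg A$, so that $e_1 = 0$ and $e_2$ is the restriction of $(\frac{1}{2}\deg A)[A]$.
This settles $n \leq 2$.

If $\deg B \leq 2$, then $q_\sigma$ can be taken to be defined over the base field, except for orthogonal involutions in index $2$.
In that case, every $e_n$ descends by Berhuy's theorem \cite{berhuy}.

Finally, let $\deg B \geq 4$.
For $n = 3$, the equivalence follows from theorem \ref{thm:descent}(i) and the final assertion of theorem \ref{thm:odd}.
For $n \geq 4$, condition (i) fails by theorem \ref{thm:descent}(ii).
\end{proof}

\begin{remark}
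Theorem \ref{thm:odd} also provides explicit examples.
If $n \geq 3$ and $(A,\sigma)$ is any totally decomposable division algebra of degree $2^n$ with orthogonal involution, then $\sigma$ lies in $I^n$ by corollary \ref{cor:pfister}, and $e_n(\sigma)$ does not descend.
Over the field $E$ of lemma \ref{lem:testfield}, this is a non-zero unramified class of degree $n$ on a Severi-Brauer variety over a field of cohomological dimension $2$.
\end{remark}

\end{document}
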